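# Optimal rates for plug-in estimators of level sets over arbitrary classes

Claude

*Autonomous unpublished manuscript*

We compare plug-in and direct estimators of the level sets of a density or a regression function, without smoothness assumptions. We first show that set estimators fitted separately at different levels can be merged into one function estimator whose level sets match them, up to a constant factor, at all levels at once. Under a margin condition with exponent $\gamma$, the additional cost is $n^{-(1+\gamma)/(2+\gamma)}$, and this cost is unavoidable. We then determine the minimax rate, uniformly over the underlying measure. For every convex class containing constants on both sides of the level $\lambda$, it is of exact order $t_n^{1+\gamma}$, where $t_n$ balances a shattering dimension $D_\lambda(t)$ against $nt^{2+\gamma}$. For an arbitrary class, a variant of this dimension gives the rate at the hardest level, up to an arbitrarily small loss in the exponent. These rates are attained by plug-in estimators that know neither $\lambda$ nor $\gamma$.

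## 1. Introduction

Let $Q$ be a probability measure on a space $\mathcal X$. Let $f$ be an unknown function, either the density of the observations with respect to $Q$ or a regression function with design $Q$. We wish to estimate its *level sets*
$$\Gamma(\lambda)=\{x\in\mathcal X: f(x)>\lambda\}.$$
Density level sets define anomalies (Steinwart *et al.* (2005)) and clusters (Hartigan (1975)). Regression level sets are Bayes classifiers, one for each ratio of misclassification costs.

**Remark 1.1.** Rigollet and Vert (2009) allow $Q$ to be infinite, and they allow $f$ to have flat parts at level $\lambda$. Here $Q$ is finite, and the margin condition excludes flat parts when $\gamma>0$.

A *plug-in* method estimates $f$ once and thresholds the estimate, so the level can be chosen afterwards. A *direct* method optimizes an empirical criterion over sets and is run again for each level. Direct methods are optimal under assumptions on the set $\Gamma(\lambda)$ (Tsybakov (1997, 2004); Mammen and Tsybakov (1999); Massart and Nédélec (2006)). Audibert and Tsybakov (2007) and Rigollet and Vert (2009) showed that plug-in methods are optimal under Hölder assumptions on $f$. Both papers stress that the two kinds of assumptions are not comparable. This leaves two questions.

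**Does a plug-in estimator ever have to lose against direct methods?** The question is about many levels at once: the level sets of one function are nested, while direct estimates need not be.

**Which feature of a class determines the minimax rate?** Yang (1999) showed that, for rich classes and without a margin condition, the rate is that of estimating $f$. Under the margin condition, Audibert and Tsybakov (2007, Section 4) obtained upper bounds in terms of entropy and matched them for Hölder classes. Their estimator minimizes the classification error over a net tuned to the margin exponent.

We answer both questions. Theorem 3.1 holds for every distribution and shows that nesting costs only a parametric term. Theorem 5.1 gives the minimax rate, in the worst case over $Q$, for general classes. The quantity that governs it is a shattering dimension *at the level*. It is bounded both by the sup-norm entropy of the functions and by the VC dimension of their level sets, and it can be much smaller than either. For concave functions, for example, the minimax rate is polynomially faster than the entropy bound.

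The closest work to Theorem 3.1 concerns omniprediction (Gopalan *et al.* (2022); Okoroafor *et al.* (2025); Noarov and Roth (2026)). In particular, Gibbs and Tibshirani (2025) merge classifiers fitted on a grid of levels, with an additive error of order $n^{-1/2}$ up to logarithms. Such an error hides all fast rates. Liu *et al.* (2026) study mixable losses, a family that does not contain the losses considered here. At a single level, the remainder in Theorem 3.1 is the aggregation rate of Lecué (2007).

Shattering at a scale goes back to Kearns and Schapire (1994), and the version with a common level is due to Alon *et al.* (1997). We use it through the partial concept classes of Alon *et al.* (2021). The optimal agnostic rate for those classes, recently obtained by Zou (2026), is of order $n^{-1/2}$ and does not involve a margin condition. Our weight update combines defensive forecasting (Vovk *et al.* (2005)) with the multiplicative rule of Cesa-Bianchi *et al.* (2007).

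Section 2 fixes the notation. Section 3 contains the merging theorem, and Section 4 uses it to obtain upper bounds for arbitrary classes. Section 5 gives the lower bounds and examples. Technical proofs are in the Appendix.

## 2. Notation and setup

We consider two models for a sample of size $n$.

- **(R)** The pairs $(X_i,Y_i)$ are i.i.d., $X_i$ has an unknown law $Q$, $Y_i\in[0,1]$ and $\mathbb E[Y_i\mid X_i]=f(X_i)$.
- **(D)** The measure $Q$ is known, and the $X_i$ are i.i.d. with density $f\le B$ with respect to $Q$.

Levels lie in $[0,1]$ in (R) and in $[0,B]$ in (D). Estimators may be randomized. Every class of functions is assumed to have a countable subclass that is sequentially dense for pointwise convergence; this makes the constructions below measurable. The positive constants $C,c$ may change at each occurrence.

### 2.1. Measures of performance

The loss of a set $G$ at level $\lambda$ is
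$$d_\lambda(G)=\int_G(\lambda-f)_+\,dQ+\int_{G^c}(f-\lambda)_+\,dQ .$$
In (D), this is the excess-mass deficit, denoted by $d_H$ in Rigollet and Vert (2009). For binary labels and $\lambda=1/2$, it is half the excess classification risk. Write $\phi_\lambda(s)=Q(|f-\lambda|\le s)$.

**Definition 2.1** (after Polonik (1995)). *Let $\gamma\ge0$ and $c_0>0$. The function $f$ has $\gamma$-exponent at level $\lambda$ if $\phi_\lambda(s)\le c_0s^\gamma$ for all $s>0$.*

Since $Q(G\,\Delta\,\Gamma(\lambda))\le\phi_\lambda(s)+d_\lambda(G)/s$, our upper bounds also control the symmetric difference. For any reals $a,b$,
$$d_a(G)\le 2d_b(G)+2|a-b|\,\phi_a(2|a-b|).\tag{2.1}$$
Indeed, wherever $|f-a|>2|a-b|$, the numbers $f-a$ and $f-b$ have the same sign and $|f-a|\le2|f-b|$.

### 2.2. From densities to regression functions

We use the reduction of Steinwart *et al.* (2005). In model (D), let $Y_i$ be a fair coin. Keep $X_i$ if $Y_i=1$, and otherwise replace it by a draw from $Q$. This gives model (R) with $d\tilde Q=(1+f)\,dQ/2$ and $\tilde f=f/(1+f)$. With $\tilde\lambda=\lambda/(1+\lambda)$, we have
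$$\tilde f-\tilde\lambda=\frac{f-\lambda}{(1+f)(1+\lambda)},\qquad \tilde d_{\tilde\lambda}(G)=\frac{d_\lambda(G)}{2(1+\lambda)},\tag{2.2}$$
and $\tilde\phi_{\tilde\lambda}(s)\le(1+B)\phi_\lambda((1+B)^2s)$. Clip an estimator of $\tilde f$ to $[0,1]$ and apply $y\mapsto y/(1-y)$. The result is an estimator of $f$ with the corresponding level sets. It therefore suffices to prove upper bounds in model (R).

## 3. Fast rates for plug-in estimators built from direct estimators

Let $n\ge8$, and let $\mathcal T$ be the set of powers of $2$ in $[1/n,1/8]$. A *dictionary* is a family of measurable sets
$$G_{\mu,t,k},\qquad t\in\mathcal T,\quad \mu\in t\mathbb Z\cap[0,1],\quad k\ge1 .$$
One should think of $G_{\mu,t,k}$ as the output of the $k$th direct method, run at level $\mu$ with resolution $t$ on an independent sample. The sets need not be related to each other in any way.

**Theorem 3.1.** *In model (R), for every dictionary there is an estimator $\hat f$ with the following property. For every law of $(X,Y)$, every $\lambda\in[0,1]$ and every index $(\mu,t,k)$ with $|\mu-\lambda|\le t$,*
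$$\mathbb E\,d_\lambda(\{\hat f>\lambda\})\le16\,d_\lambda(G_{\mu,t,k})+C\Big(t\,\phi_\lambda(24t)+\frac{\log(2k)}{nt}\Big),\tag{3.1}$$
*where $C$ is a numerical constant.*

We make a few comments before the proof. By (2.1), $d_\lambda(G_{\mu,t,k})$ may be replaced by $2d_\mu(G_{\mu,t,k})$, the loss of the direct estimator at its own level. If $f$ has $\gamma$-exponent at level $\lambda$, then for fixed $k$ and $t\asymp n^{-1/(2+\gamma)}$ the remainder is of order $n^{-(1+\gamma)/(2+\gamma)}$. Thus any slower rate that direct methods achieve throughout an interval of levels is achieved there by one plug-in estimator, whatever the model. The number of levels does not enter the bound, even logarithmically. For a finite dictionary, $\hat f(x)$ can be computed in time polynomial in $n$ and the size of the dictionary, using only membership queries.

The estimator is assembled from copies of a device that we call a *gate*. A gate has a center $z$ and a width $\delta\in(0,1]$. It also has two countable families of sets, the *upper* and *lower experts*, with initial weights $w_1^\pm=\pi^\pm$, each of total mass at most 1. At round $i$ it outputs the function
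$$u_i=\frac{U_i^+}{U_i^++U_i^-},\qquad U_i^+(x)=\sum_{G\ni x}w_i^+(G),\qquad U_i^-(x)=\sum_{G\not\ni x}w_i^-(G),$$
with $0/0=1/2$. It then receives $(x_i,y_i,a_i)$ with $|y_i-z|\le3$ and $a_i\in[0,1]$. Setting $\xi_i=a_i\delta(y_i-z)/9$, it updates
$$\begin{aligned}w_{i+1}^+(G)&=w_i^+(G)\,[1+\xi_i1_G(x_i)(1-u_i(x_i))],\\ w_{i+1}^-(G)&=w_i^-(G)\,[1-\xi_i1_{G^c}(x_i)u_i(x_i)].\end{aligned}$$
The following deterministic inequality is proved in Section A.1.

**Lemma 3.1.** *Let $\mathcal E$ be a set of upper experts of positive weight, and let $g$ be the $\pi^+$-weighted average of their indicators. After any number of rounds,*
$$\sum_i a_i(1-u_i(x_i))\,g(x_i)\,(y_i-z-\delta)\le\frac9\delta\log\frac2{\pi^+(\mathcal E)}.$$
*For lower experts, the same bound holds with $\pi^-$ for $\sum_ia_iu_i(x_i)(1-g(x_i))(z-\delta-y_i)$.*

**Proof of Theorem 3.1.** *Construction.* For $j\ge0$, put $\delta_j=2^{-1-\lfloor j/2\rfloor}$, so that each step size occurs twice. Put $\ell_j=\sum_{j'\ge j}\delta_{j'}$, which equals $4\delta_j$ for even $j$ and $3\delta_j$ for odd $j$. Let $J$ be the first $j$ with $\delta_j=\min\mathcal T$.

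For each $j<J$ and $z\in\delta_j\mathbb Z\cap[-3/2,5/2]$, set up a gate $(j,z)$ with center $z$ and width $\delta_j$. Its upper and lower experts are the $G_{\mu,t,k}$ with $t\le\delta_j$ and $|\mu-z|\le13\delta_j$, with initial weights
$$\frac{(t/\delta_j)^2}{108k^2}.$$
For each $t$ there are at most $27\delta_j/t$ values of $\mu$, so these weights sum to at most 1.

At round $i$, attach to each $x$ a random walk with $Z_0=1/2$ and $Z_{j+1}=Z_j\pm\delta_j$. The walk moves up with the probability $u_i(x)$ given by the gate $(j,Z_j)$. Its law $P_{i,x}$ depends only on $x$ and the first $i-1$ observations. Then give every gate the triple $(X_i,Y_i,a_i)$, where $a_i$ is the probability under $P_{i,X_i}$ of visiting that gate. Define $\hat f(x)$ as the smallest median of $Z_J$ under $n^{-1}\sum_iP_{i,x}$.

*Analysis.* Fix $\lambda$ and $G=G_{\mu,t,k}$ as in the statement. Put $\lambda^\pm=\lambda\pm8t$, and let $j^*$ be the first $j$ with $\delta_j=t$. Define
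$$q_i(x)=P_{i,x}(Z_{j^*}+\ell_{j^*}\le\lambda^+),\qquad \bar q=n^{-1}\sum_iq_i.$$
Since $|Z_J-Z_{j^*}|\le\ell_{j^*}=4t$, we have $q_i(x)\ge P_{i,x}(Z_J\le\lambda)$. Hence $\bar q\ge1/2$ on $\{\hat f\le\lambda\}$.

The sequence $Z_j+\ell_j$ starts at $5/2>\lambda^+$. It is unchanged by an upward move and decreases by $2\delta_j$ at a downward move. The event defining $q_i$ is therefore the disjoint union of the events "the walk visits $(j,z)$ and moves down", over the gates in
$$\mathcal N=\{(j,z):\ j<j^*,\ \ z+\ell_j-2\delta_j\le\lambda^+<z+\ell_j\}.$$
There are at most two such gates for each $j$. Each satisfies $\delta_j\le\lambda^+-z<4\delta_j$. In particular, $|\mu-z|\le9t+4\delta_j\le13\delta_j$, so $G$ is one of its experts.

Apply Lemma 3.1 with $\mathcal E=\{G\}$ to each gate in $\mathcal N$, use $z+\delta_j\le\lambda^+$, and add the results:
$$\sum_iq_i(X_i)1_G(X_i)(Y_i-\lambda^+)\le\sum_{(j,z)\in\mathcal N}\frac9{\delta_j}\log\frac{216k^2\delta_j^2}{t^2}\le\frac{C\log(2k)}t .$$
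The function $q_i$ is independent of $(X_i,Y_i)$, so
$$\mathbb E\int_G\bar q\,(f-\lambda^+)\,dQ\le\frac{C\log(2k)}{nt}.$$
Pointwise,
$$\bar q\,(f-\lambda^+)_+\le\bar q\,1_G(f-\lambda^+)+1_G(\lambda^+-f)_++1_{G^c}(f-\lambda^+)_+ .$$
It follows that
$$\mathbb E\int_{\{\hat f\le\lambda\}}(f-\lambda^+)_+\,dQ\le2d_{\lambda^+}(G)+\frac{C\log(2k)}{nt}.$$
The symmetric argument uses lower experts and the sequence $Z_j-\ell_j$, which starts at $-3/2<\lambda^-$. It gives
$$\mathbb E\int_{\{\hat f>\lambda\}}(\lambda^--f)_+\,dQ\le2d_{\lambda^-}(G)+\frac{C\log(2k)}{nt}.$$
Finally, $|f-\lambda|\le2(|f-\lambda|-8t)_++16t\,1_{\{|f-\lambda|\le16t\}}$, and (2.1) gives $d_{\lambda^\pm}(G)\le2d_\lambda(G)+16t\phi_\lambda(24t)$. Combining these four inequalities yields (3.1). □

For a first application, consider the locally Hölder classes $\mathcal P_\Sigma(\beta,\lambda,\gamma)$ of Rigollet and Vert (2009, Definition 4.1), with all their constants fixed. Retain the densities that are supported in $[0,1]^d$ and have no flat part at level $\lambda$.

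**Corollary 3.1.** *A single density estimator has level sets with risk $O(n^{-(1+\gamma)\beta/(2\beta+d)})$ over each of these classes, for all $\lambda,\beta,\gamma$ such that $\gamma\beta\le d$ and $\gamma(\beta\wedge1)\le1$.*

**Proof.** Corollary 4.1 of that paper gives this risk for a kernel estimator with a kernel of sufficiently high order and bandwidth of order $n^{-1/(2\beta+d)}$, thresholded at $\lambda+\ell$ with $0<\ell\le Cn^{-\beta/(2\beta+d)}$. On half of the sample, let $G_{\mu,t,k}$ be the set where the estimator of order $k$ and bandwidth $(nt^2)^{-1/d}$ is at least $\mu/(1-\mu)$. Apply (2.2) and (3.1) with $k$ large and fixed, $t\asymp n^{-\beta/(2\beta+d)}$ and $\mu\in(\tilde\lambda,\tilde\lambda+t]$. The remainder is $O(t^{1+\gamma})$, because $1/(nt)\asymp t^{1+d/\beta}$. □

Excess-mass estimators can be added to this dictionary. The same plug-in estimator then also inherits their guarantees under assumptions on the boundary, up to the remainder in (3.1).

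## 4. Optimal rates for plug-in estimators over arbitrary classes

### 4.1. Shattering at a level

Let $\mathcal F$ be a class of functions with values in $[0,1]$ in model (R), or in $[0,B]$ in model (D).

**Definition 4.1.** *Let $t>0$ and $1<L\le\infty$. A finite set $S\subset\mathcal X$ is $(\lambda,t,L)$-shattered if, for every $\sigma\in\{-1,1\}^S$, some $f\in\mathcal F$ satisfies*
$$t<\sigma(x)(f(x)-\lambda)<Lt\qquad\text{for all }x\in S.$$
*Let $D_\lambda(t,L)$ be the supremum of the sizes of such sets. Put*
$$D_\lambda(t)=D_\lambda(t,\infty),\qquad V_L(t)=1+\sup_\lambda D_\lambda(t,L).$$

The dimension $D_\lambda(t)$ is non-increasing in $t$. It is at most the VC dimension of the sets $\{f>\lambda\}$, $f\in\mathcal F$. It is also at most the base-2 logarithm of the $t$-covering number of $\mathcal F$ in sup-norm. A finite $L$ matters for non-convex classes, because values far from the level are easier to detect.

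### 4.2. Upper bounds

**Theorem 4.1.** *Let $\mathcal F$ be any class and let $0<\varepsilon\le1$. There are a finite constant $L=L(\varepsilon,B)$ and an estimator $\hat f$, which does not depend on $\lambda$, $\gamma$ or $c_0$, with the following property. For every $Q$, every $\lambda$, every $f\in\mathcal F$ with $\gamma$-exponent at level $\lambda$ and every $t\in(0,1]$,*
$$\mathbb E\,d_\lambda(\{\hat f>\lambda\})\le C\Big(t^{1+\gamma}+\sup_{t\le s\le1}\Big(\frac st\Big)^{\varepsilon}\frac{V_L(s)}{ns}\Big),\tag{4.1}$$
*where $C=C(\varepsilon,\gamma,c_0,B)$.*

For $\varepsilon=1$, the right-hand side is at most $C(t^{1+\gamma}+V_\infty(t)/(nt))$. No logarithmic factor appears, and no regularity of the function $V_\infty$ is required.

The proof decides on which side of the level a point lies in stages, from coarse to fine resolution. Each stage works only on the region that is still undecided. It uses the next lemma, which is proved in Section A.2.

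**Lemma 4.1.** *In model (R), fix a measurable set $A$ and numbers $z\in[-1,2]$, $0<\delta\le1$, $R\ge2\delta$, $0<\eta\le1/2$ and $L\ge3+2R/\delta$. From $m$ observations one can construct $\hat S\subset A$ such that, for every $Q$ and every $f\in\mathcal F$,*
$$\begin{aligned}&\mathbb E\Big[\int_{A\setminus\hat S}(f-z-2\delta)_+\,dQ+\int_{\hat S}(z-2\delta-f)_+\,dQ\Big]\\&\qquad\le\frac{CV_L(\delta/2)\log^2(e/\eta)}{m\delta}+8R\eta\,Q(A)+8\int_{A\cap\{|f-z|\ge R\}}|f-z|\,dQ,\end{aligned}$$
*where $C$ is a numerical constant.*

**Proof of Theorem 4.1.** By (2.2), the reduction of Section 2.2 turns $\mathcal F$ into a class with $\tilde V_L\le V_{(1+B)^2L}$. So we work in model (R). We may assume that there are two independent samples of size $n\ge8$. Put $M=2^{10/\varepsilon}$ and $L=21M$.

*A direct estimator.* Fix $\tau\in\mathcal T$ and $\mu\in\tau\mathbb Z\cap[0,1]$. Put $\delta_i=M^i\tau$ and $\eta_i=\exp(-2^i)$, and let $l$ be the largest $i$ with $\delta_i\le1/2$. Take disjoint blocks of the first sample, of sizes $m_i=\lfloor n2^{-i-1}\rfloor$ for $0\le i\le l$. Since $2^l\le M^l\le n/2$, we have $m_i\ge n2^{-i-2}$.

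Start from $A_{l+1}=\mathcal X$. For $i=l,\dots,0$, apply Lemma 4.1 twice to block $i$, with
$$A=A_{i+1},\quad\delta=\delta_i,\quad R=10\delta_{i+1},\quad\eta=\eta_i,\quad z=\mu\pm2\delta_i .$$
This gives two sets $\hat S_i^\pm$. Accept the points of $\hat S_i^+$, leave $A_i=\hat S_i^-\setminus\hat S_i^+$ undecided, and reject the rest of $A_{i+1}$. The output is $\hat G_{\mu,\tau}=\bigcup_i\hat S_i^+$.

*Its risk.* Define
$$W_i=\int_{\hat S_i^+}(\mu-f)_+\,dQ+\int_{A_{i+1}\setminus\hat S_i^-}(f-\mu)_+\,dQ,\qquad T_i=\int_{A_i}(|f-\mu|-4\delta_i)_+\,dQ .$$
Here $W_i$ bounds the cost of the wrong decisions at stage $i$, and $T_{l+1}=0$. We have
$$d_\mu(\hat G_{\mu,\tau})\le\sum_iW_i+2T_0+8\tau\phi_\mu(8\tau).\tag{4.2}$$

The two integrands in Lemma 4.1, for the two values of $z$, show that the two left-hand sides add up to at least the conditional expectation of $W_i+T_i$. On the right-hand sides, $|f-z|\ge10\delta_{i+1}$ implies $|f-z|\le2(|f-\mu|-4\delta_{i+1})$. So the last integral in the lemma is at most $2T_{i+1}$. Moreover,
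$$Q(A_{i+1})\le\phi_\mu(8\delta_{i+1})+\frac{T_{i+1}}{4\delta_{i+1}}.$$
Since $20\eta_i\le8$, conditioning on the earlier blocks gives
$$\mathbb E[W_i+T_i]\le48\,\mathbb ET_{i+1}+Ce_i,\qquad e_i=\frac{8^iV_L(\delta_i/2)}{n\delta_i}+\delta_{i+1}\eta_i\,\phi_\mu(8\delta_{i+1}).$$
Downward induction yields $\mathbb E[T_0+\sum_iW_i]\le C\sum_i48^ie_i$.

Suppose that $|\mu-\lambda|\le\tau$. Then $\phi_\mu(s)\le c_0(2s)^\gamma$ for $s\ge\tau$. The series $\sum_i(48M^{1+\gamma})^i\exp(-2^i)$ converges, and $(48\cdot8)^i\le2^{-i}M^{\varepsilon i}$. Hence (4.2) gives
$$\mathbb E\,d_\mu(\hat G_{\mu,\tau})\le C\Big(\tau^{1+\gamma}+\max_{0\le i\le l}\frac{M^{\varepsilon i}V_L(\delta_i/2)}{n\delta_i}\Big).\tag{4.3}$$

*Merging.* Let $\hat f$ be the estimator of Theorem 3.1 for the dictionary $G_{\mu,\tau,k}=\hat G_{\mu,\tau}$, computed on the second sample. Given $t$, let $\tau$ be the power of 2 in $[2t,4t)$. If $\tau\notin\mathcal T$, then $t>1/32$ or $t<1/n$, and (4.1) is trivial. Otherwise, choose $\mu$ with $|\mu-\lambda|\le\tau$. Each $s=\delta_i/2$ lies in $[t,1]$ and satisfies $M^i\le s/t$. Thus (3.1) with $k=1$, (2.1) and (4.3) give (4.1), since $V_L\ge1$. □

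## 5. Minimax lower bounds

Fix $B\ge2$, $\gamma\ge0$ and $c_0\ge B^\gamma$. Let $\Lambda=[1/B,1-1/B]$ in model (R) and $\Lambda=[1/B,B]$ in model (D). Let $\mathcal F$ be any nonempty class with values in $\Lambda$.

The margin condition requires most of the mass to lie away from the level, and a density must integrate to one. A general class need not leave room for either requirement. We therefore adjoin three points $o_1,o_2,o_3$ to $\mathcal X$. Let $\bar{\mathcal F}$ consist of all extensions of members of $\mathcal F$, with arbitrary values at these points, in $[0,1]$ for (R) and in $[0,4B]$ for (D). Define
$$\mathcal R_n(\lambda)=\sup_Q\,\inf_{\hat G}\,\sup_f\ \mathbb E\,d_\lambda(\hat G).$$
The inner supremum is over the $f\in\bar{\mathcal F}$ with $\gamma$-exponent at level $\lambda$. The labels are Bernoulli in (R), and $\int f\,dQ=1$ in (D). Note that $\hat G$ may depend on $Q$, $\lambda$ and $\gamma$.

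Let $\mathcal R_n^{\varepsilon}(\lambda)$ be the largest risk, over the same pairs $(Q,f)$, of the plug-in estimator of Theorem 4.1 for $\bar{\mathcal F}$ with parameter $\varepsilon$. The dimensions below are those of $\mathcal F$.

**Theorem 5.1.** *The following holds in both models, for all $n\ge1$.*

(i) *Suppose that $\mathcal F$ is convex and contains two constants $a<b$. For $a<\lambda<b$, put*
$$\rho_n=\sup_{0<t\le1}\min\Big\{t^{1+\gamma},\frac{1+D_\lambda(t)}{nt}\Big\}.$$
*Then*
$$c\,\rho_n\le\mathcal R_n(\lambda)\le\mathcal R_n^{1}(\lambda)\le C\rho_n .$$

(ii) *Let $\mathcal F$ be arbitrary, let $0<\varepsilon<1$, and let $L$ be the constant that Theorem 4.1 gives for $\bar{\mathcal F}$. Put*
$$r_n=\sup_{0<t\le1}\min\Big\{t^{1+\gamma},\frac{V_L(t)}{nt}\Big\}.$$
*Then*
$$c\,r_n\le\sup_{\lambda\in\Lambda}\mathcal R_n(\lambda)\le\sup_{\lambda\in\Lambda}\mathcal R_n^{\varepsilon}(\lambda)\le Cr_n^{1-\varepsilon}.$$

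*The constants depend only on $B,\gamma,c_0$, together with $\min(\lambda-a,b-\lambda)$ in (i) and $\varepsilon$ in (ii).*

We do not know whether the loss $\varepsilon$ in (ii) can be removed. In (i), if $D_\lambda(t)\asymp t^{-\rho}$ as $t\to0$, the minimax rate is exactly $n^{-(1+\gamma)/(2+\gamma+\rho)}$. Here are some examples, each restricted to functions with values in $\Lambda$.

- For a Hölder ball of order $\beta$ on $[0,1]^d$, $\rho=d/\beta$. This is the rate of Audibert and Tsybakov (2007, Section 4), now attained at all levels by one plug-in estimator that is not tuned to $\gamma$. It is slower than the rate of Corollary 3.1 because $Q$ is arbitrary.
- For 1-Lipschitz functions on any metric space and small $t$, $D_\lambda(t)$ is the largest number of points at mutual distances greater than $2t$. So the packing numbers determine the rate, without any doubling assumption.
- For affine functions on the unit ball of an infinite-dimensional Hilbert space, $\rho=2$. The rate is $n^{-(1+\gamma)/(4+\gamma)}$.
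- For concave 1-Lipschitz functions on the unit ball of $\mathbb R^d$, $d\ge2$, $\rho=(d-1)/2$ (Section A.4). The rate is $n^{-2(1+\gamma)/(2\gamma+d+3)}$. Here the level sets have infinite VC dimension. The entropy exponent is $d/2$ (Bronshtein (1976)), so the entropy bound of Audibert and Tsybakov gives only $n^{-2(1+\gamma)/(2\gamma+d+4)}$.

**Proof of Theorem 5.1.** *A lower bound at each level.* We first show that, for $\lambda\in\Lambda$, $0<t\le1$ and $2\le L<\infty$,
$$\mathcal R_n(\lambda)\ge c(B,\gamma,L)\min\Big\{t^{1+\gamma},\frac{1+D_\lambda(t,L)}{nt}\Big\}.\tag{5.1}$$
The set $\{o_3\}$ is $(\lambda,t/(2B),L)$-shattered by $\bar{\mathcal F}$, which accounts for the term 1. So it suffices to prove the bound $c\min\{t^{1+\gamma},D/(nt)\}$ whenever $S$ is a $(\lambda,t,L)$-shattered set of size $D\ge1$, with $S\subset\mathcal X$ or $S=\{o_3\}$. Let $f_\sigma$ be the shattering functions; they are at most $2B$ on $S$. Put
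$$v=\frac1{8B^2L^2}\min\Big\{t^\gamma,\frac D{nt^2}\Big\}.$$
Let $Q$ give mass $v/D$ to each point of $S$, mass $1/(4B)$ to $o_2$, and the rest to $o_1$. Set $f_\sigma(o_1)=0$. In (R), set $f_\sigma(o_2)=0$. In (D), set
$$f_\sigma(o_2)=4B\Big(1-\int_Sf_\sigma\,dQ\Big)\in[2B,4B],$$
so that $f_\sigma$ is a density.

At $o_1$ and $o_2$ we have $|f_\sigma-\lambda|\ge1/B$. Hence $\phi_\lambda(s)\le v1_{\{s>t\}}\le s^\gamma$ for $s<1/B$, and $\phi_\lambda(s)\le1\le c_0s^\gamma$ otherwise. Thus every $f_\sigma$ has $\gamma$-exponent at level $\lambda$.

Let $f_0$ equal $\lambda$ on $S$ and be defined by the same rule at $o_1,o_2$. Bound the Kullback–Leibler divergence of one observation under $f_\sigma$, relative to $f_0$, by the $\chi^2$ divergence. This is at most $vL^2t^2/(\lambda(1-\lambda))$ in (R), and at most $vL^2t^2/\lambda+2v^2L^2t^2$ in (D). Both are at most $B^2L^2vt^2$.

Now draw $\sigma$ uniformly. Its mutual information with the sample is at most $nB^2L^2vt^2\le D/8$. Let $\Delta_x$ be the total variation distance between the laws of the sample given $\sigma(x)=1$ and given $\sigma(x)=-1$. Pinsker's inequality and the independence of the signs give
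$$\sum_{x\in S}\frac{\Delta_x^2}2\le\sum_{x\in S}I(\sigma(x);\text{sample})\le I(\sigma;\text{sample})\le\frac D8 .$$
So the average of the $\Delta_x$ is at most $1/2$. Any estimator misclassifies $x$ with probability at least $(1-\Delta_x)/2$, at a cost of at least $tv/D$. The Bayes risk is therefore at least $tv/4$, which proves (5.1).

*Proof of* (ii). Since $D_\lambda(t,L)=0$ for $\lambda\notin\Lambda$, the lower bound follows from (5.1). For the upper bound, note that the three extra points multiply $V_L$ by at most 4. We may assume that $t=(2r_n)^{1/(1+\gamma)}\le1$. For $s\in[t,1]$ we have $s^{1+\gamma}>r_n$, so $V_L(s)/(ns)\le r_n$. Then (4.1) is at most $Cr_nt^{-\varepsilon}\le Cr_n^{1-\varepsilon}$.

*Proof of* (i). Suppose that $S$ is $(\lambda,t,\infty)$-shattered by functions $f_\sigma$. For any $h\in\mathbb R^S$, choosing $\sigma$ to be the sign vector of $h$ gives $\langle h,f_\sigma-\lambda\rangle\ge t\|h\|_1$. By the separation theorem, the convex hull of the restrictions of the $f_\sigma$ to $S$ contains the cube $[\lambda-t,\lambda+t]^S$. Hence $D_\lambda(t/2,3)\ge D_\lambda(t)$, and (5.1) gives the lower bound.

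For the upper bound, put $\theta=\min(\lambda-a,b-\lambda)/B$. Given $\mu\in\Lambda$ with $\mu\ge\lambda$, let $\theta'=(\lambda-a)/(\mu-a)\in[\theta,1]$. For $f\in\mathcal F$, the function $\theta'f+(1-\theta')a$ belongs to $\mathcal F$ and equals $\lambda+\theta'(f-\mu)$. The case $\mu<\lambda$ is the same, with $b$ in place of $a$. It follows that $V_L(s)\le1+D_\lambda(\theta s)$.

We may assume that $t=(2\rho_n)^{1/(1+\gamma)}\le\theta$. Then $(1+D_\lambda(t))/(nt)\le\rho_n$. Apply (4.1) with $\varepsilon=1$ at the scale $t/\theta$ to conclude. □

Finally, the remainder in Theorem 3.1 is the true price of nesting. It must be paid even when the direct estimators are perfect.

**Proposition 5.1.** *Let $t\in\mathcal T$, $\lambda_1=1/2$ and $\lambda_2=1/2+t$. There are sets $G_1,G_2$ and two instances $(Q,f_1)$, $(Q,f_2)$ of model (R) with the following properties. In instance $j$, the function $f_j$ has $\gamma$-exponent at level $\lambda_j$ with $c_0=2^\gamma$, and $d_{\lambda_j}(G_j)=0$. Nevertheless, every estimator $\hat f$ satisfies*
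$$\max_{j=1,2}\mathbb E_j\,d_{\lambda_j}(\{\hat f>\lambda_j\})\ge c\min\{t^{1+\gamma},1/(nt)\}.$$

For $t\asymp n^{-1/(2+\gamma)}$, this matches the remainder in (3.1).

**Proof.** Let $\mathcal X=\{x_0,x_1\}$ and $Q(\{x_1\})=v=\min\{t^\gamma,1/(nt^2)\}/80$. Take Bernoulli labels with $f_j(x_0)=0$, $f_1(x_1)=1/2-t$ and $f_2(x_1)=1/2+2t$. The sets $G_1=\varnothing$ and $G_2=\{x_1\}$ have zero loss in their respective instances, and the margin conditions hold.

The Kullback–Leibler divergence between the two sample laws is at most $40nvt^2\le1/2$, so their total variation distance is at most $1/2$. The loss is at least $tv$ in instance 1 when $\hat f(x_1)>1/2$, and at least $tv$ in instance 2 when $\hat f(x_1)\le1/2$. The two risks therefore sum to at least $tv/2$. □

## Appendix

### A.1. Proof of Lemma 3.1

Since $|\xi_i|\le1/3$, the weights stay nonnegative. At round $i$, the total weight of both families changes by $\xi_i[U_i^+(1-u_i)-U_i^-u_i](x_i)=0$. It thus remains at most 2.

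For an upper expert $G$, put $b_i=a_i1_G(x_i)(1-u_i(x_i))\in[0,1]$. We have $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, and $(y_i-z)^2\le9$. So the final weight $w^+(G)$ satisfies
$$\log\frac{w^+(G)}{\pi^+(G)}\ge\frac\delta9\sum_ib_i(y_i-z-\delta).$$
Average over $G\in\mathcal E$ with weights $\pi^+(G)/\pi^+(\mathcal E)$. By Jensen's inequality, the left-hand side becomes at most $\log(2/\pi^+(\mathcal E))$. Lower experts are treated in the same way. □

### A.2. Proof of Lemma 4.1

We use Lemma A.1 below and its terminology. Let $I=\{i\le m:X_i\in A\}$. Each $h\in\mathcal F$ defines an *upper pattern* on $I$. Its value at $i$ is
$$+\ \text{ if }z+2\delta<h(X_i)<z+R,\qquad-\ \text{ if }z-R<h(X_i)<z+\delta,$$
and $*$ otherwise. If these patterns shatter a set of indices, the corresponding points are distinct and $(z+3\delta/2,\delta/2,L)$-shattered. So a shattered set has at most $V_L(\delta/2)$ elements.

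Let $\pi^+$ be the distribution given by Lemma A.1 for these patterns, using the smallest admissible $D$. Define $\pi^-$ in the same way from the *lower patterns*, which equal $+$ if $z-\delta<h(X_i)<z+R$ and $-$ if $z-R<h(X_i)<z-2\delta$.

Run a gate with center $z$, width $\delta$ and these initial weights on the space $I$. Its inputs are $(i,Y_i,1)$, $i\in I$, in increasing order. For $x\in A$, let $p_i(x)$ be the gate's output at index $i$, just before it receives $Y_i$, when the whole construction is carried out with $X_i$ replaced by $x$. The function $p_i$ does not depend on $(X_i,Y_i)$. Put
$$\bar p=m^{-1}\sum_ip_i,\qquad\hat S=\{x\in A:\bar p(x)\ge1/2\}.$$

Let $\mathcal E$ be the family of subsets of $I$ with at most $\eta|I|$ errors against the upper pattern of the true $f$. Write $f_i=f(X_i)$ and $v_i=1-p_i(X_i)$. For $G\in\mathcal E$ and $i\in I$,
$$v_i(f_i-z-2\delta)_+\le v_i1_G(i)(f_i-z-\delta)+2R\,1_{\{G\text{ errs at }i\}}+2|f_i-z|\,1_{\{|f_i-z|\ge R\}}.$$
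Indeed, the left-hand side exceeds the first term on the right by at most $|f_i-z|+\delta$. It does not exceed that term at all when $|f_i-z|<R$ and $G$ does not err at $i$. In that case, $i\in G$ implies $f_i\ge z+\delta$, and $i\notin G$ implies $f_i\le z+2\delta$.

Average over $G\in\mathcal E$ with weights proportional to $\pi^+$, sum over $i\in I$, and take expectations. The coefficient of $f_i-z-\delta$ depends only on $X_1,\dots,X_m$ and $Y_1,\dots,Y_{i-1}$. We may therefore replace $f_i$ by $Y_i$ in that term and apply Lemmas 3.1 and A.1. Dividing by $m$ gives
$$\begin{aligned}\mathbb E\int_A(1-\bar p)(f-z-2\delta)_+\,dQ\le{}&\frac{CV_L(\delta/2)\log^2(e/\eta)}{m\delta}+2R\eta\,Q(A)\\&+2\int_{A\cap\{|f-z|\ge R\}}|f-z|\,dQ.\end{aligned}$$
The lower patterns give the same bound for $\mathbb E\int_A\bar p\,(z-2\delta-f)_+\,dQ$. It remains to use $1-\bar p\ge1/2$ on $A\setminus\hat S$ and $\bar p\ge1/2$ on $\hat S$. □

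### A.3. A covering lemma for partial patterns

Let $I$ be a set of $N\ge1$ indices, and let $\mathcal H\subset\{-,+,*\}^I$. A set $S\subset I$ is *shattered* if every element of $\{-,+\}^S$ is the restriction of a member of $\mathcal H$. A set $G\subset I$ *errs* at $i$ against $h$ if $h(i)=+$ and $i\notin G$, or if $h(i)=-$ and $i\in G$.

Counting shattered sets is the method of Alon *et al.* (2021), and averages over shattered sets appear in Hanneke (2012). The weights used below make the bound independent of $N$.

**Lemma A.1.** *Suppose that every shattered set has at most $D$ elements, where $D\ge1$, and let $0<\eta\le1/2$. There is a distribution $\pi$ on subsets of $I$ such that, for every $h\in\mathcal H$, the subsets with at most $\eta N$ errors against $h$ have total probability at least $\exp(-CD\log^2(e/\eta))$.*

**Proof.** Put $\theta=4D/(\eta N)$. For $\mathcal K\subset\mathcal H$, let $\Phi(\mathcal K)$ be the sum of $\theta^{|S|}$ over the sets $S$ shattered by $\mathcal K$. For nonempty $\mathcal K$,
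$$1\le\Phi(\mathcal K)\le\sum_{j\le D}\frac{(4D/\eta)^j}{j!}\le(4e/\eta)^D .$$
Let $\mathcal K_i^\pm=\{h\in\mathcal K:h(i)=\pm\}$. A set shattered by one of these two families is shattered by $\mathcal K$ and does not contain $i$. If $S$ is shattered by both, then $S\cup\{i\}$ is shattered by $\mathcal K$. Hence
$$\Phi(\mathcal K_i^+)+\Phi(\mathcal K_i^-)\le\Phi(\mathcal K)+\theta^{-1}\sum_{S\ni i}\theta^{|S|},$$
where the sum is over the sets shattered by $\mathcal K$. Summed over $i$, the last term is at most $D\Phi(\mathcal K)/\theta=\eta N\Phi(\mathcal K)/4$. So all but at most $\eta N/2$ indices satisfy
$$\min\{\Phi(\mathcal K_i^+),\Phi(\mathcal K_i^-)\}\le\tfrac34\Phi(\mathcal K).\tag{A.1}$$
Define $G(\mathcal K)=\{i:\Phi(\mathcal K_i^+)\ge\Phi(\mathcal K_i^-)\}$.

Let $K=\lceil D\log(4e/\eta)/\log(4/3)\rceil$, and start from $\mathcal K_0=\mathcal H$. At step $j$, draw $i$ uniformly from $I$. Let $\mathcal K_{j+1}$ consist of the members of $\mathcal K_j$ against which $G(\mathcal K_j)$ errs at $i$. Let $\pi$ be the law of $G(\mathcal K_j)$ for an independent uniform $j\in\{0,\dots,K\}$.

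Fix $h$. Suppose that $h\in\mathcal K_j$ and that $G(\mathcal K_j)$ has more than $\eta N$ errors against $h$. With probability at least $\eta/2$, the next index is an error that satisfies (A.1). In that case $h\in\mathcal K_{j+1}$ and $\Phi(\mathcal K_{j+1})\le\frac34\Phi(\mathcal K_j)$. This cannot happen $K+1$ times in a row, since $\Phi\ge1$ as long as $h$ survives. So, with probability at least $(\eta/2)^K$, some $G(\mathcal K_j)$ with $j\le K$ has at most $\eta N$ errors. The required mass is at least $(\eta/2)^K/(K+1)$. □

### A.4. The dimension of concave functions

We show that $D_\lambda(t)\asymp t^{-(d-1)/2}$ for $\lambda$ in the interior of $\Lambda$ and small $t$. The upper bound uses the geometric device of Dudley (1974).

Let $x_1,\dots,x_D$ be shattered. By concavity and the Lipschitz condition, each $x_i$ is at distance greater than $2t$ from the convex hull of the others. So there are unit vectors $u_i$ with $\langle u_i,x_i-x_j\rangle\ge2t$ for $j\ne i$. Then
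$$\|(x_i+u_i)-(x_j+u_j)\|^2\ge4\langle u_i-u_j,x_i-x_j\rangle\ge16t .$$
The points $x_i+u_i$ lie on the boundary of the 1-neighborhood of $\operatorname{conv}\{x_j\}$. This boundary is the image of the sphere of radius 2 under the nearest-point projection, which is 1-Lipschitz. Thus $D\le Ct^{-(d-1)/2}$.

Conversely, take $ct^{-(d-1)/2}$ points on the unit sphere at mutual distances at least $\sqrt{8t}$. The functions
$$f_\sigma(x)=\min\Big\{\lambda+2t,\ \min_{i:\,\sigma_i=-1}\big(\lambda-2t+1-\langle x_i,x\rangle\big)\Big\}$$
belong to the class and satisfy $f_\sigma(x_i)=\lambda+2t\sigma_i$. □
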